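# Cancellation of the BKP states in the inclusive gluon production to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cut reggeon diagrams for inclusive gluon production off a nucleus are summed to all orders of the leading logarithmic approximation, for any number of colours and of scattering centres. The sum factorizes into one BFKL pomeron, the emission vertex and the uncut forward amplitude of a pair of gluons. At large $N_c$ this is the Kovchegov–Tuchin cross-section, so that the BKP states cancel in every order. The proof also covers the running coupling introduced by the bootstrap. With $p$ observed gluons at most $2p$ reggeons survive above them, and this number is reached. The AGK ratios of the cuts are shown to be necessary for the cancellation.

## 1 Introduction

Inclusive production of a gluon off a nucleus is the simplest high-energy observable sensitive to the way in which reggeon diagrams are cut. Its first calculation [1] relied on the AGK rules [2]. Kovchegov and Tuchin (KT) then obtained it in the dipole picture [3], with an additional term later identified as emission from the triple-pomeron vertex [4]. Kovner and Lublinsky extended the KT formula to finite $N_c$ and to several gluons in the language of Wilson lines [5].

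A different answer came from the BFKL–Bartels (BB) technique [6, 7], in which one sums multiple discontinuities of reggeon amplitudes. For two scattering centres Bartels, Salvadore and Vacca [8] found that the cut amplitudes contain BKP states [7, 9] of three and four reggeons, which have no counterpart in the KT formula.

Braun [10] compared the two answers by enumerating the diagrams. He found agreement for two centres, at $N_c\to\infty$, and with one gluon softer than the observed one (NLO in $\alpha_s\ln s$). He expected it to persist, but noted that the BKP states might enter in the next order, where enumeration is impracticable. A later study [11] derived the weights of the cuts from Lipatov's effective action and relied on [10] for the BKP states. To our knowledge no higher order has been checked. The Wilson line derivations do not settle the matter, since their equivalence to the cut BB diagrams is the point in question.

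Here we sum the cut BB diagrams exactly and obtain the following.

1. The BB and KT single inclusive cross-sections are equal in every order in $\alpha_s\ln s$, for every $N_c$ and any number of centres. Above the observed gluon only two reggeons remain. Below it there remains only an ordinary uncut forward amplitude, which at large $N_c$ is built of pomerons.
2. The same factorization holds for an arbitrary regularization and with the bootstrap running coupling [12].
3. For $p$ gluons at arbitrary rapidities the cut diagrams reproduce the formula of [5]. At most $2p$ reggeons survive above the observed gluons, and this bound is attained. So the cancellation does not extend to the double inclusive cross-section.
4. The cancellation fails if the AGK ratios of the cuts are changed.

By the BB cross-section we mean the complete sum of the diagrams of [8, 10], with the weights of the cuts used in [10] and their Glauber extension to more centres. These rules are our starting point. They contain no pomeron loops.

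Several ingredients come from earlier work. Reggeon amplitudes were interpreted as correlators of colour charges in [13], where uncut vertices of low order were compared with Wilson line evolution (see also [14]). The differential operators at which we arrive are, at fixed coupling, those of [5, 15], and the last step from them to the KT formula follows [5]. The form (18) of an evolution step is known in that approach as the Lindblad form [16], and the product rule (16) is that of quantum stochastic calculus [17]. The new step is to prove that the cut BB kernels have this structure for any number of reggeons.

Section 2 recalls the KT cross-section and Section 3 states the BB rules. Section 4 sums over the positions of the reggeons, and Section 5 treats the diagrams below the observed gluon. The final expression is found in Section 6. Sections 7 and 8 deal with several observed gluons and with other weights of the cuts, and Section 9 contains conclusions. Appendix 1 relates the momentum and coordinate forms of the kernels. Appendix 2 checks the result against [10] and repairs the last step of that calculation.

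## 2 The inclusive cross-section in the KT approach

The target is at rapidity $0$, the projectile at $Y$, and the observed gluon at $y$ with transverse momentum $k$. We put $I=(2\pi)^2\,d\sigma/dy\,d^2k\,d^2b$. For momenta $\int_q=\int d^2q/(2\pi)^2$, and for coordinates $\int_x=\int d^2x$.

The result of [3, 5] is

$$
I^{KT}=\int_{z,z',x,x'}e^{-ik(z-z')}\,\mathcal K(z-x,z'-x')\,\rho(Y-y;x,x')\,\big[N_G(z,x')+N_G(x,z')-N_G(z,z')-N_G(x,x')\big],
\tag{1}
$$

where

$$
\mathcal K(u,u')=\frac{\alpha_s}{\pi^2}\,\frac{u\cdot u'}{u^2u'^2}.
\tag{2}
$$

Here $\rho$ is the correlator of two colour charge densities of the projectile, that is, the amputated BFKL pomeron. The function $N_G$ is the forward amplitude of a colourless pair of gluons on the target, evolved to rapidity $y$.

At large $N_c$ one has $N_G=2\Phi-\Phi^2$, where $\Phi$ solves the Balitsky–Kovchegov equation [18] with the Glauber initial condition:

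$$
\partial_y\Phi(x,x')=\frac{N_c}{2}\int_z\mathcal M\,\big[\Phi(x,z)+\Phi(z,x')-\Phi(x,x')-\Phi(x,z)\Phi(z,x')\big].
\tag{3}
$$

The kernel is $\mathcal M=\mathcal K(z-x,z-x)+\mathcal K(z-x',z-x')-2\mathcal K(z-x,z-x')$.

For a transversely uniform nucleus, let $S_G(y,q)$ and $\rho(Y-y,q)$ be the Fourier transforms of $1-N_G$ and $\rho$. Then (1) becomes (see Appendix 1)

$$
I^{KT}=\frac{2}{\eta(k)}\int_q\frac{\rho(Y-y,q-k)}{\eta(q-k)}\;\eta(q)\,S_G(y,q),\qquad \eta(q)=\frac{q^2}{2\alpha_s}.
\tag{4}
$$

## 3 BB cross-section, general rules

Denote a reggeon of colour $a$ and momentum $q$ by a letter $r^a(q)$. An ordered set of reggeons, read from left to right along the $s$-channel, is a word $X$. The amputated amplitudes $D_n$ of [8, 19] together form a linear function $D_t(X)$ on words, where $t$ is the rapidity distance from the projectile. A factor $g$ for each reggeon is moved into the target couplings.

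The impact factor $D_0(X)$ is obtained by substituting $r^a(q)\to-i\sum_jt_j^ae^{iqx_j}$, summed over the partons of the projectile, and averaging over its state. It is colourless and obeys, inside any word, the bootstrap relation

$$
r^a(q)\,r^b(q')-r^b(q')\,r^a(q)=f^{abc}\,r^c(q+q').
\tag{5}
$$

No other property of the projectile will be used.

The kernel for the transition of two reggeons $l,l'$ into $m$ reggeons, with $l+l'=q_1+\dots+q_m$, is

$$
K_m=h(l,l')-h(l,l'-q_m)-h(l-q_1,l')+h(l-q_1,l'-q_m),\qquad h(l,l')=\frac{\eta(l+l')}{\eta(l)\eta(l')}.
\tag{6}
$$

For $m=2,3$ these are the Lipatov and Bartels kernels $2\alpha_sV$ and $2\alpha_sW$ of [10]. The gluon trajectory is

$$
\omega(q)=-\frac{N_c}{2}\int_l\big[h(l,q-l)-h(l,-l)\big].
\tag{7}
$$

The BB equations read $\partial_tD_t(X)=D_t(HX)$, where $HX$ is the sum of the following terms.

(i) The word $X$ multiplied by the sum of the trajectories of its letters.

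(ii) One term for each choice of $m\ge2$ letters $r^{a_1}(q_1),\dots,r^{a_m}(q_m)$ of $X$, joined by an $s$-channel gluon. The first is replaced by $r^b(l)$, the last by $r^{b'}(l')$, and the other chosen letters are deleted. The letters not chosen stay in place. The result is multiplied by $(F^{a_1}\cdots F^{a_m})_{bb'}K_m$, with $(F^a)_{bc}=f^{bac}$, and integrated with $\int_l$.

In the derivation $h$ may be any symmetric function. We represent it as

$$
h(l,l')=-\int_{u,u'}\mathcal K(u,u')\,e^{i(lu+l'u')},\qquad \mathcal K(u,u')=\mathcal K(u',u).
\tag{8}
$$

Terms of $h$ depending on only one argument drop out of (6) and (7). At fixed coupling we may therefore take $h=4\alpha_s\,l\cdot l'/l^2l'^2$, which gives (2). The running coupling of [12] corresponds to $\eta=q^2/2\alpha_s(q^2)$. We regularize by taking $\mathcal K$ smooth with bounded support. The identities below hold for every such kernel, and hence also when the regularization is removed.

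A cut is marked by a bar, $X|X'$. The evolution $H_c$ of a cut word is given by the same terms (i) and (ii), each surviving letter remaining on its side of the bar. The observed gluon is produced by an operation $C_k$. It keeps the terms (ii) whose gluon crosses the bar, and fixes the gluon momentum there to be $k$ instead of integrating over $l$. If $\mu$ denotes removal of the bar, then $\mu H_c=H\mu$. So the position of the cut is immaterial above the observed gluon.

Each centre couples to two reggeons in the colourless state, with an even weight $\gamma(q)$ that includes the nuclear profile and is also regularized. The centres are ordered along the path of the projectile. Adding an earlier centre is the operation

$$
\Gamma(X|X')=\int_q\gamma(q)\Big[\tfrac12\,r^a(q)r^a(-q)X\,\big|\,X'+\tfrac12\,X\,\big|\,X'r^a(q)r^a(-q)-r^a(q)X\,\big|\,X'r^a(-q)\Big].
\tag{9}
$$

The nucleus is represented by $\Psi=\sum_A\Gamma^A(1|1)/A!$.

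Label each reggeon by its centre, and omit words with an empty side, which cannot emit the observed gluon. The term with $A=2$ is then

$$
\tfrac14\Big\{[11|22]-[112|2]-[2|211]+2\,[12|21]-[122|1]-[1|221]\Big\}.
\tag{10}
$$

These are the diffractive (D), single diffractive (SD), double cut (DC) and single double cut (SDC) contributions of [10], with their weights $1,-1,2,-1$.

The sum of all cut diagrams is

$$
I^{BB}=D_{Y-y}\big(\mu\,C_k\,e^{yH_c}\Psi\big).
\tag{11}
$$

The calculation of [10] concerns the term of (11) with $A=2$, of first order in $y$, at large $N_c$.

## 4 Diagrams with any number of reggeons

Pass to coordinates by $r^a(q)=\int_xe^{iqx}r^a(x)$ and regard $r(x)$ as a column in colour. We use smeared letters $r(\xi)=\int_x\xi^a(x)r^a(x)$ and the antisymmetric matrices $\hat\xi=\xi^aF^a$. Relation (5) becomes

$$
[r(\xi),r(x)]=-\hat\xi(x)\,r(x).
\tag{12}
$$

An end of an $s$-channel gluon line carries a colour $c$, the position $z$ of the gluon, and the position $x$ of its source. Two ends $E,E'$ are joined by

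$$
(E,E')_k=\int_{z,z',x,x'}e^{-ik(z-z')}\,\mathcal K(z-x,z'-x')\,E^c(z,x)\,E'^c(z',x'),\qquad (E,E')=\int_k(E,E')_k .
\tag{13}
$$

The order of the factors is kept, and transposition signs are omitted inside the brackets. In $(E,E')$ one has $z=z'$.

Define the emission vertex

$$
B_\xi(z,x)=\big(\hat\xi(z)-\hat\xi(x)\big)\,r(x).
\tag{14}
$$

Appendix 1 shows that a term (ii) with legs $\xi_1,\dots,\xi_m$ equals $(B_{\xi_1},\hat\xi_2\cdots\hat\xi_{m-1}B_{\xi_m})$. The matrices are taken at the position of the gluon, and the spectators stay in place.

So every letter between the two ends is either a spectator or rescatters the gluon. The sum of these two possibilities is the substitution $r(\xi)\to r(\xi)+\hat\xi(z)$ in every letter, which we denote by $\Delta$. For $X=r_1\cdots r_n$ with $r_j=r(\xi_j)$, the sums over all positions of the left and right ends inside $X$ are

$$
LX=\sum_jr_1\cdots r_{j-1}\,B_{\xi_j}^T\,\Delta(r_{j+1}\cdots r_n),\qquad
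RX=\sum_j\Delta(r_1\cdots r_{j-1})\,B_{\xi_j}\,r_{j+1}\cdots r_n .
\tag{15}
$$

Sorting the diagrams by the positions of the ends gives

$$
\begin{aligned}
L(XX')&=X\,LX'+LX\,\Delta X',\\
R(XX')&=RX\,X'+\Delta X\,RX',\\
H(XX')&=HX\,X'+X\,HX'+(LX,RX').
\end{aligned}
\tag{16}
$$

For cut words it gives

$$
H_c(X|X')=HX|X'+X|HX'+(LX|RX'),\qquad C_k(X|X')=(LX|RX')_k .
\tag{17}
$$

In $(LX|RX')$ the bar is retained between the two factors of (13).

These sums can be done in closed form. Put $b(z,x)=r(x)$. We show that, modulo the bootstrap relation,

$$
\begin{aligned}
LX&=X\,b^T-b^T\Delta X,\\
RX&=\Delta X\,b-b\,X,\\
HX&=\tfrac12(b,b)X+\tfrac12X(b,b)-(b,\Delta X\,b).
\end{aligned}
\tag{18}
$$

First, the right-hand sides obey (16). For $L$ and $R$ this follows from $\Delta(XX')=\Delta X\,\Delta X'$. For $H$, both $(LX,RX')$ and $H(XX')-HX\,X'-X\,HX'$ are equal to

$$
X(b,\Delta X'\,b)+(b,\Delta X\,b)X'-X(b,b)X'-(b,\Delta(XX')\,b).
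$$

It remains to check a single letter $X=r(\xi)$. By (12) the first two expressions in (18) give $B_\xi^T$ and $B_\xi$, as they should. The third gives $\frac12(B_\xi,b)-\frac12(b,B_\xi)$. Since $\mathcal K$ is symmetric, this is a commutator. Using (5) and $f^{cad}f^{dce}=N_c\delta^{ae}$ we find

$$
\tfrac12(B_\xi,b)-\tfrac12(b,B_\xi)=\frac{N_c}{2}\int_{z,x}\mathcal K(z-x,z-x)\,\big(\xi^a(z)-\xi^a(x)\big)\,r^a(x).
\tag{19}
$$

For a plane wave the right-hand side is $\omega(q)r^a(q)$ (Appendix 1). Induction on the length of the word now proves (18).

The matrices $F^a$ obey the colour commutation relations, so $\Delta$ respects (5). By (18) the same is true of $L$, $R$ and $H$, and then by (17) of $H_c$ and $C_k$. Hence $D_t$ obeys (5) for all $t$, and *the bootstrap can be used on each side of the cut separately*, whether or not a gluon momentum is fixed. All further equalities are understood modulo (5).

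## 5 Diagrams below the observed gluon

Assign a field $\xi_j$ to the $j$-th centre and form the power series

$$
S=e^{r(\xi_A)}\cdots e^{r(\xi_1)},\qquad U(x)=e^{\hat\xi_A(x)}\cdots e^{\hat\xi_1(x)} .
\tag{20}
$$

The matrix $U$ is orthogonal. Let $\langle\dots\rangle$ be the following linear operation. Keep the terms of second order in each $\xi_j$, replace $\xi_j^a(x)\xi_j^b(x')$ by $\delta^{ab}\int_q\gamma(q)e^{iq(x-x')}$, and sum over $A$ with weight $1/A!$.

The second-order term of $e^{-r(\xi)}X|X'e^{r(\xi)}$ reproduces (9). Therefore

$$
\Psi=\langle S^{-1}|S\rangle .
\tag{21}
$$

The uncut target is $\langle S\rangle$. In this section and the next, only the linearity of $\langle\dots\rangle$ is needed up to Eq. (34). Any other correlations of the fields are thus also allowed.

From the definition of $\Delta$ and from (12),

$$
\Delta S=S\,U(z),\qquad S^{-1}r(x)\,S=U(x)\,r(x).
\tag{22}
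$$

Introduce $b'=U(x)r(x)$, $b''=U(z)r(x)$ and $\beta=b''-b'$. Each of these contains exactly one letter. Inserting (22) into (18) we get

$$
RS=S\beta,\qquad LS^{-1}=-\beta^TS^{-1}.
\tag{23}
$$

Orthogonality of $U(z)$ gives $(b,b)=(b'',b'')$. The last line of (18) then yields

$$
\begin{aligned}
HS&=S\big[\tfrac12(b',b')+\tfrac12(b'',b'')-(b',b'')\big]=S\big[\tfrac12(\beta,\beta)+v\big],\\
HS^{-1}&=\big[\tfrac12(b',b')+\tfrac12(b'',b'')-(b'',b')\big]S^{-1}=\big[\tfrac12(\beta,\beta)-v\big]S^{-1}.
\end{aligned}
\tag{24}
$$

The term $v$ is a commutator and also contains one letter:

$$
v=\tfrac12(b'',b')-\tfrac12(b',b'')=\tfrac12\int_{z,x}\mathcal K(z-x,z-x)\,\big(U^T(z)U(x)\big)_{dg}\,f^{dge}\,r^e(x).
\tag{25}
$$

Compare (17), (23) and (24) with (9). A soft gluon acts on $S^{-1}|S$ as one more centre, with the same weights $\frac12,\frac12,-1$, together with the replacement $S\to Se^{v\,dy}$ on both sides of the cut. This is why the cancellation repeats itself in every order.

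To iterate this step, we write it as a differential operator. By the Baker–Campbell–Hausdorff formula $S=e^{r(\theta)}$, and all our expressions are formal power series in $\theta$. Let $\nabla^d(x)$ be the derivative which generates $S\to Se^{r(\xi)}$:

$$
\nabla^d(x)S=S\,r^d(x),\qquad \nabla^d(x)S^{-1}=-r^d(x)S^{-1},\qquad \nabla^d(x)U(z)=\delta^2(z-x)\,U(z)F^d .
$$

Define

$$
Q(z,x)=\big(U(z)-U(x)\big)\nabla(x),\qquad \Lambda=\tfrac12(Q,Q).
\tag{26}
$$

At fixed coupling $\Lambda$ is the JIMWLK generator [20]. It does not lower the order in $\theta$, so $e^{y\Lambda}$ is defined order by order in $y$ and in the number of centres.

Clearly $QS=S\beta$ and $QS^{-1}=-\beta S^{-1}$. We also need the action of $Q^c(z,x)$ on $\beta^c(z,x')$. The derivative of $U(z)$ contains $\delta^2(z-x)$ and is annihilated by the factor $U(z)-U(x)$. The derivative of $U(x')$ gives

$$
(Q,\beta)=-\int_{z,x}\mathcal K(z-x,z-x)\,\big(U^T(z)U(x)-1\big)_{dg}\,f^{gde}\,r^e(x)=2v .
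\tag{27}
$$

Comparison with (24) shows that

$$
HS=\Lambda S,\qquad HS^{-1}=\Lambda S^{-1}.
\tag{28}
$$

Now let the left side of the cut depend on an independent $\bar S$, with the corresponding derivative $\bar Q$. Equations (17), (23) and (28) give

$$
\begin{aligned}
H_c(\bar S^{-1}|S)&=\Lambda_c\,(\bar S^{-1}|S), & \Lambda_c&=\tfrac12(Q+\bar Q,Q+\bar Q),\\
C_k(\bar S^{-1}|S)&=O_k\,(\bar S^{-1}|S), & O_k&=(\bar Q,Q)_k .
\end{aligned}
\tag{29}
$$

The operations $H$, $H_c$ and $C_k$ act on words, while $\Lambda$, $\Lambda_c$ and $O_k$ act on their coefficients. Operations of the two kinds commute. So (28) and (29) can be iterated, with the order of the factors reversed.

At $\bar S=S$ the sum $Q+\bar Q$ is the total derivative. Hence for any function $f(\bar S,S)$

$$
(\Lambda_cf)\big|_{\bar S=S}=\Lambda\big(f\big|_{\bar S=S}\big).
\tag{30}
$$

## 6 Final expression for the single inclusive cross-section

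Substituting (21), (29) and (30) into (11) we obtain

$$
I^{BB}=\Big\langle e^{y\Lambda}\,\big[O_k\,D_{Y-y}(\bar S^{-1}S)\big]_{\bar S=S}\Big\rangle .
\tag{31}
$$

By (23), $O_k\bar S^{-1}S=-(\bar\beta\,\bar S^{-1},S\beta)_k$. At $\bar S=S$ the two series in the middle cancel, and

$$
I^{BB}=-\Big\langle e^{y\Lambda}\,D_{Y-y}\big((\beta,\beta)_k\big)\Big\rangle .
\tag{32}
$$

Only two letters are left, so all amplitudes with three or more reggeons have disappeared above the observed gluon. The two-reggeon amplitude obeys the BFKL equation and is colourless:

$$
D_t\big(r^a(x)r^b(x')\big)=-\frac{\delta^{ab}}{N_c^2-1}\,\rho(t;x,x').
$$

The colour sum in (32) then gives $\mathrm{tr}\,[(U(z)-U(x))^T(U(z')-U(x'))]/(N_c^2-1)$. This is a combination of four functions

$$
s_G(x,x')=\frac{\mathrm{tr}\,U^T(x)U(x')}{N_c^2-1}.
$$

Let $D^{gg}_t$ be the BB amplitudes for a projectile consisting of two gluons at $x$ and $x'$ in the colourless state. Then $s_G=D_0^{gg}(S)$, and by (28)

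$$
\big\langle e^{y\Lambda}s_G(x,x')\big\rangle=D_0^{gg}\big(e^{yH}\langle S\rangle\big)=D^{gg}_y\big(\langle S\rangle\big)=1-N_G(x,x').
\tag{33}
$$

The left-hand side is the evolved adjoint dipole which enters (1). The third expression is the sum of the *uncut* BB diagrams for the scattering of a gluon pair. With (33), Eq. (32) coincides with (1):

$$
\boxed{\,I^{BB}(y,k)=I^{KT}(y,k)\,}
\tag{34}
$$

This holds in every order in $y$ and $Y-y$, for every number of centres, every $N_c$ and every kernel (8).

At finite $N_c$ the amplitude $N_G$ contains the multi-reggeon states already present in total cross-sections [19]. Equation (34) says that observing the gluon adds no others.

To pass to large $N_c$, let $V$ be the fundamental counterpart of $U$ and $s(x,x')=\mathrm{tr}\,V(x)V^\dagger(x')/N_c$. Then $s_G=(N_c^2|s|^2-1)/(N_c^2-1)$. Evaluate $HS$ from (18) in a colourless $q\bar q$ state. The terms with $(b,b)$ give $-C_F\int_z\mathcal M\,s$. The last term gives

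$$
\int_z\mathcal M\,U_{cd}(z)\,\frac{\mathrm{tr}\,[t^cV(x)t^dV^\dagger(x')]}{N_c}
=\int_z\mathcal M\Big[\frac{N_c}{2}s(x,z)s(z,x')-\frac{s(x,x')}{2N_c}\Big].
$$

Their sum is

$$
\Lambda s(x,x')=\frac{N_c}{2}\int_z\mathcal M\,\big[s(x,z)s(z,x')-s(x,x')\big].
\tag{35}
$$

In a product of traces, the terms of $\Lambda$ and the contractions with a centre which connect different traces are of relative order $1/N_c^2$. The averages therefore factorize in the usual way [18]. So $\Phi=1-\langle e^{y\Lambda}s\rangle$ solves (3) with

$$
\Phi\big|_{y=0}=1-\exp\Big[-C_F\int_q\gamma(q)\big(1-e^{iq(x-x')}\big)\Big],
$$

and $N_G=2\Phi-\Phi^2$. The cross-section consists of pomeron fans only, and no BKP state is left in any order.

With the bootstrap running coupling the result is (4) with $\eta(q)=q^2/2\alpha_s(q^2)$, the evolution of $\rho$ and $N_G$ being governed by the same $\eta$. The inclusive cross-section with this prescription was studied earlier in [21]. What we add is the cancellation of the BKP states, which holds for every $\eta$.

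## 7 Several observed gluons

Let $p$ gluons be observed at $y_1<\dots<y_p$. The sum of the cut diagrams is

$$
I_p^{BB}=D_{Y-y_p}\big(\mu\,C_{k_p}\,e^{(y_p-y_{p-1})H_c}\cdots C_{k_1}\,e^{y_1H_c}\Psi\big).
$$

By (29) it equals

$$
I_p^{BB}=\Big\langle\Big[e^{y_1\Lambda_c}\,O_{k_1}\cdots e^{(y_p-y_{p-1})\Lambda_c}\,O_{k_p}\,D_{Y-y_p}(\bar S^{-1}S)\Big]_{\bar S=S}\Big\rangle .
\tag{36}
$$

At fixed coupling this is the multigluon formula of [5]. It was shown there to reduce, for $p=2$ and large $N_c$, to the cross-section of Jalilian-Marian and Kovchegov [22]. So the latter also follows from the cut BB diagrams.

We next show that (36) involves only the amplitudes $D_n(Y-y_p)$ with $n\le2p$, however many centres there are. By linearity it is enough to show that (36) is zero when $D_{Y-y_p}$ vanishes on all words of length at most $2p$.

Each derivative of $f=D_{Y-y_p}(\bar S^{-1}S)$ adds one letter. Hence $f$ has a zero of order at least $2p+1$ at $\bar S=S$. The derivative $Q+\bar Q$ maps functions vanishing at $\bar S=S$ into such functions. By the Leibniz rule it does not lower the order of the zero, and neither does $\Lambda_c$. Each $O_k$ lowers the order by at most two. After $p$ of them a zero remains, which proves the statement.

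To see that the bound is attained, we need to know when words can be shortened. Take a combination of words of length at most $n$, keep those of length $n$, and let their letters commute. Call the resulting polynomial the *leading form*. It gives the coupling to the totally symmetric part of $D_n$. By the Poincaré–Birkhoff–Witt theorem, the combination can be shortened by (5) if and only if its leading form vanishes.

In the rest of this section and in the next we take fixed coupling and $\gamma>0$. For real commuting $r$ and a real $E$,

$$
(E,E)_k=\frac{\alpha_s}{\pi^2}\Big|\int_{z,x}e^{-ikz}\,\frac{z-x}{(z-x)^2}\,E(z,x)\Big|^2\ge0 .
\tag{37}
$$

Consider $p$ centres and the zeroth order in $y_1,\dots,y_p-y_{p-1}$. Words of length $2p$ arise in (36) when all derivatives act on $\bar S^{-1}S$. They give $\prod_j[-(\beta,\beta)_{k_j}]$. With $p$ centres only the term of $\beta$ linear in the fields contributes.

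The leading form is thus $(-1)^p$ times the Gaussian average, with covariance $\gamma$, of $\prod_j(B_\xi,B_\xi)_{k_j}$. By (37) each factor is non-negative, and it is not identically zero. The average is therefore positive, and $D_{2p}$ does contribute. In particular the four-reggeon state survives in the double inclusive cross-section.

## 8 Other weights of the cuts

For symmetric reggeon amplitudes the AGK ratios are known to be sufficient to cancel emission from multi-reggeon states [2, 23]. We show that they are also necessary.

Replace the weights $1,-1,2,-1$ in (10) by arbitrary numbers $w_D,w_{SD},w_{DC},w_{SDC}$. With the average taken over one centre, define

$$
P=\langle r(\xi)^2\rangle,\qquad J=\langle B_\xi\,r(\xi)\rangle,\qquad T=\langle(B_\xi,B_\xi)_k\rangle .
$$

At $y=0$ four letters remain only when the observed gluon joins one reggeon on the left of the cut to one on the right. A pair from the same centre gives $PT$, and a pair from different centres gives $(J,J)_k$. The leading forms are as follows.

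| Cut | Leading form |
|---|---|
| Diffractive | $4(J,J)_k$ |
| Each of the four single cuts | $2(J,J)_k+PT$ |
| Double | $2(J,J)_k+2PT$ |

With $w_S=2w_{SD}+2w_{SDC}$ their weighted sum is

$$
(4w_D+2w_S+2w_{DC})\,(J,J)_k+(w_S+2w_{DC})\,PT .
\tag{38}
$$

The two polynomials in (38) are linearly independent. If $r$ has only one colour component, then $J=0$ while $PT>0$. On the other hand, by (37) $(J,J)_k$ is proportional to the squared modulus of

$$
f^{cad}\int_l\gamma(k+l)\Big(\frac{l}{l^2}+\frac{k}{k^2}\Big)\,r^a(-k-l)\,r^d(l).
$$

Since $f^{cad}$ is antisymmetric, the kernel is to be antisymmetrized under $l\to-k-l$. Its component orthogonal to $k$ is then proportional to $l_\perp[\gamma(k+l)/l^2+\gamma(l)/(k+l)^2]$, which is not zero.

So (38) vanishes only if

$$
w_D:w_S:w_{DC}=1:-4:2 .
\tag{39}
$$

Conversely, suppose (39) holds. The target then differs from a multiple of (10) by a multiple of the difference between the SD and SDC terms. These differ only in the order of letters on one side of the cut, so by (5) their difference has length at most three. Neither $H_c$ nor $C_k$ lengthens a word, so $D_4$ is absent for all $y$.

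Thus for two centres the four-reggeon state above the observed gluon cancels if and only if the AGK ratios (39) hold. In particular it is present in each cut taken separately.

For any number of centres, multiply the diagrams with $c$ cut centres by a number $w(c)$. This corresponds to selecting events by the number of wounded nucleons. Suppose that $D_{2A}$ cancels for every $A\ge2$. For $A=2$, Eq. (39) gives $w(0)=w(1)=w(2)$.

Assume now that $w(0)=\dots=w(A-1)$. The term with $A$ centres is then a multiple of the original one, plus $w(A)-w(0)$ times the term with all centres cut. The former reduces to two letters by (32). The leading form of the latter is proportional to

$$
A\,P^{A-1}T+A(A-1)\,P^{A-2}(J,J)_k ,
$$

which is positive for $r$ of one colour. Hence $w(A)=w(0)$. By induction, the cancellation holds for all $A$ only when $w$ is constant.

## 9 Conclusions

The cut reggeon diagrams for single inclusive gluon production sum to the KT formula in all orders of the leading logarithmic approximation, for any $N_c$ and any number of centres. This proves the expectation of [10]. The reason is that the bootstrap survives on each side of the cut. As a result every gluon softer than the observed one acts as a further scattering centre with the AGK weights.

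The BKP states of [8] are present in the individual cuts and cancel in their sum. The four-reggeon state reappears when a second gluon is observed, or when the AGK ratios are changed by a selection on the target. Our derivation does not cover pomeron loops or the full next-to-leading logarithmic kernels.

## Appendix 1. The kernels in momentum space

For $\xi^a(x)=\delta^{aa_1}e^{iq_1x}$ and $u=z-x$, the vertex (14) is

$$
B^c_\xi(z,x)=F^{a_1}_{cd}\int_lr^d(l)\,e^{i(q_1-l)z}\big[e^{ilu}-e^{i(l-q_1)u}\big].
$$

Take this as the left end of the gluon, and a similar expression with $a_m,q_m,l',z',u'$ as the right end. Let legs $2,\dots,j$ rescatter the gluon to the left of the cut, and legs $j+1,\dots,m-1$ to the right.

In (13) the integrals over $z$ and $z'$ impose

$$
k=q_1+\dots+q_j-l=l'-q_{j+1}-\dots-q_m ,
$$

so $k$ is the gluon momentum at the cut. By (8) the integrals over $u$ and $u'$ give $-K_m$. Because $F^{a_1}$ is antisymmetric, the colour factor is $-(F^{a_1}\cdots F^{a_m})_{dd'}$. The two signs cancel and we obtain the term of $C_k$. Integration over $k$ gives the term (ii) of $H$.

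From (8), $\int_u\mathcal K(u,u)e^{iqu}=-\int_lh(l,q-l)$. Therefore (7) can be written as

$$
\omega(q)=\frac{N_c}{2}\int_u\mathcal K(u,u)\,\big(e^{iqu}-1\big),
\tag{40}
$$

which is the factor appearing in (19).

Finally, for a uniform nucleus the bracket in (1) equals $\int_qS_G(q)\,(e^{iqz}-e^{iqx})(e^{-iqz'}-e^{-iqx'})$. Integration over $z$ and $z'$ gives

$$
h(q-k,k)+h(-k,k-q)-h(q-k,k-q)-h(-k,k)=\frac{2\eta(q)}{\eta(k)\,\eta(q-k)}
$$

for even $\eta$ with $\eta(0)=0$. Integration over $x$ and $x'$ gives $\rho(q-k)$, and (4) follows.

## Appendix 2. Comparison with the NLO calculation

We use the notation of the March 2010 preprint of [10]. There $(q|l)=q^2/l^2(q-l)^2$, the observed and softer gluons have momenta $k_1$ and $k_2$, the reggeons of the two centres carry $\pm q_1$ and $\pm q_4$, and $q_{14}=q_1+q_4$.

The comparison made there leaves one term, labelled (BB10), equal to $-4(q_4|k_2)(q_1|k_1)$. Symmetrized in the centres it is $-\delta$, where

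$$
\delta=2(q_4|k_2)(q_1|k_1)+2(q_1|k_2)(q_4|k_1).
$$

It is discarded there by an identity stating that the pomeron integrated with the trajectory vanishes. That identity does not hold in general: by (40), $\int_q\gamma(q)\omega(q)<0$ for $\gamma>0$. Equation (34) requires the term to be cancelled by another contribution, and it is.

By (4), the lowest-order cross-section for a quark on two centres is proportional to

$$
f(q_1,q_4)=(q_{14}|k_1)-(q_1|k_1)-(q_4|k_1).
$$

In [10] the last two terms are omitted, since each depends on only one centre. But one BFKL step on the legs of the second centre replaces $f$ by

$$
(q_4|-k_2)\,\big[2f(q_1,q_4+k_2)-f(q_1,q_4)\big],
$$

integrated over $k_2$. The omitted term $-(q_1|k_1)$ then produces $-(q_4|-k_2)(q_1|k_1)$, which depends on both centres and must be kept.

The contribution called $I_3^{KT}$ in [10] is $-2$ times the sum of such steps for the two centres. It must therefore be increased by $\delta$. It enters the BB cross-section twice and the KT cross-section once, so their difference gains $+\delta$. This cancels (BB10) exactly. With this term restored, the explicit NLO calculation agrees with (34) without any additional identity.
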